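\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\A}{{\boldsymbol{A}}}
\newcommand{\B}{{\boldsymbol{B}}}
\newcommand{\C}{{\boldsymbol{C}}}
\newcommand{\D}{{\boldsymbol{D}}}
\newcommand{\Fm}{{\boldsymbol{Fm}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\ig}[1]{\langle #1\rangle}
\newcommand{\Rig}{\Rightarrow}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title[Excluded Middle Laws, Discriminators and Finite Depth]{Excluded Middle Laws,\\ Discriminator Varieties and Finite Depth}
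\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Excluded middle law, inconsistency lemma, deduction theorem, discriminator variety, filtral variety, congruence extension property, modal logic}

\begin{abstract}
We prove that a variety of finite type is a discriminator variety iff it is semisimple and arithmetical and has the congruence extension property. This comes from a signature-independent theorem about deductive systems with finitely many inference rules. The same theorem removes the inconsistency lemma from the known characterization of excluded middle laws: such a system has an excluded middle law iff it is semisimple and filter-distributive, and has a local deduction theorem and a finite inconsistent set. Semisimple varieties are those of depth at most one, and at depth two a local deduction theorem need no longer become global. Nevertheless, in a setting that includes modal algebras and commutative residuated lattices, any finite bound on depth forces principal congruences to be equationally definable. In particular, a normal modal logic whose variety has finite depth is weakly transitive, and it has a weak excluded middle law iff its subdirectly irreducible algebras have greatest proper congruences.
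\end{abstract}

\maketitle

\section{Introduction}

Kowalski and Kracht \cite{KK06} proved in 2006 that every semisimple variety of modal algebras of finite type is a discriminator variety. Kowalski \cite{Kow04} had reached the same conclusion for bounded commutative integral residuated lattices, and further theorems of this form are due to Takamura \cite{Tak12} and Taylor \cite{Tay16,Tay17}. In each of them, a hypothesis about the subdirectly irreducible algebras, taken one at a time, produces a term that behaves uniformly in all of those algebras. Each proof depends on computations in the signature at hand.

In logical terms, what these theorems produce is an excluded middle law. Raftery \cite{Raf13} abstracted the equivalence
\begin{equation}\label{il}
\Gamma\cup\{\alpha\}\text{ is inconsistent \ iff \ }\Gamma\vdash\neg\alpha
\end{equation}
to arbitrary deductive systems, calling it an \emph{inconsistency lemma} (IL). An \emph{excluded middle law} (EML) adds to (\ref{il}) the right to argue by cases from $\alpha$ and $\neg\alpha$, and a \emph{weak excluded middle law} (WEML) does the same for $\neg\alpha$ and $\neg\neg\alpha$. Suppose that a variety $\K$ algebraizes $\,\vdash$. L\'{a}vi\v{c}ka and P\v{r}enosil \cite{LP} showed that $\,\vdash$ has an EML iff it has an IL and $\K$ is semisimple. L\'{a}vi\v{c}ka, Moraschini and Raftery \cite{LMR22} showed that it has a WEML iff it has an IL and each subdirectly irreducible algebra in $\K$ has a greatest proper congruence.

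Both characterizations retain the IL, which is just the uniformity at issue. Modal and commutative substructural logics come only with \emph{local} deduction theorems, so the formula serving as $\neg\alpha$ in (\ref{il}) may depend on $\Gamma$ and $\alpha$. In \cite{LP}, semisimplicity is matched with a correspondingly local EML, and this is used to simplify and extend the results of \cite{Kow04,KK06}. The passage from the local law to a global one is still made separately for each family of logics.

We show here that this passage can be made in general. A deductive system with finitely many inference rules, and any number of axioms, has an EML iff it is semisimple and filter-distributive and has a local deduction theorem and a finite inconsistent set (Theorem~\ref{eml}). When the system is algebraized by a congruence modular variety of finite type, the criterion is just that all subalgebras of subdirectly irreducible algebras be simple (Corollary~\ref{modular}).

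The argument also applies to equational consequence. Blok, K\"{o}hler and Pigozzi \cite{BKP84} and Fried and Kiss \cite{FK83} identified the discriminator varieties as the semisimple, congruence permutable varieties with equationally definable principal congruences (EDPC). In finite signatures, we can dispense with the definability hypothesis: \emph{a variety of finite type is a discriminator variety iff it is semisimple and arithmetical and has the congruence extension property} (Theorem~\ref{disc}). Indeed, it suffices that the variety be arithmetical, with hereditarily simple subdirectly irreducible members. Thus, Pixley's characterization of quasiprimal algebras \cite{Pix71} survives without finite generation. The varieties treated in \cite{Kow04,KK06,LP,Tay16} are arithmetical and have the congruence extension property (CEP), so their discriminator theorems are instances of this one. Varieties with lattice reducts obey a parallel theorem about filtrality (Theorem~\ref{filtral}).

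Let us say that a variety has \emph{depth at most} $d$ if none of its members has a chain of $d+1$ completely meet-irreducible congruences. Semisimplicity is the case $d=1$. For $d=2$, the CEP does not entail EDPC, or even an IL, for Boolean algebras with two extra unary operations (Example~\ref{minmax}). In modal and commutative substructural logics, however, the local deduction theorem arises by iterating a single term. We prove that, in an abstract version of that situation, \emph{every variety of finite depth has EDPC} (Theorem~\ref{depth}). Consequently, the weak transitivity found by Kowalski and Kracht at depth one holds at all finite depths, and the IL can there be omitted from the characterization of the WEML as well (Section~\ref{applications}).

Our proofs pass to an ultraproduct of increasingly long derivations and examine its subdirectly irreducible quotients. The idea of exploiting long congruence derivations in a finite signature goes back to Baker \cite{Bak77}; see also Kearnes and Willard \cite{KW99}. The measure of distance in Section~\ref{height} is suggested by the modal case \cite{KK06,LP}.

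\section{Preliminaries}\label{prelim}

All signatures are countable. A \emph{deductive system} $\,\vdash$ is a finitary substitution-invariant consequence relation on a formula algebra $\Fm$. We write $\Fm(n)$ for the subalgebra generated by the variables $v_1,\dots,v_n$. For background, see \cite{Cze01,Fon16} and, for universal algebra, \cite{BS81}. We say that $\,\vdash$ \emph{has finitely many rules} if it is axiomatized by finitely many finite inference rules, together with an arbitrary set of axioms. This property passes to all axiomatic extensions. We call $\,\vdash$ \emph{compact} if some finite set of formulas is inconsistent, i.e., entails every formula.

A \emph{model} is a matrix $\mA=\langle\A,F\rangle$, where $F$ is a $\,\vdash$--filter of $\A$; the elements of $F$ are \emph{designated}. By a \emph{filter of} $\mA$, we mean a $\,\vdash$--filter of $\A$ containing $F$. The least filter of $\mA$ containing a set $X$ is denoted by $[X]$. A filter or congruence is called \emph{maximal} if it is maximal among the proper ones. The model $\mA$ is \emph{trivial} if $F=A$, and \emph{simple} if $F$ is maximal.

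The system $\,\vdash$ is \emph{semisimple} if every $\,\vdash$--filter of every algebra is an intersection of maximal ones. (For protoalgebraic systems, this agrees with the usage in \cite{LMR22}.) It is \emph{hereditarily semisimple} if, in addition, the nontrivial submatrices of simple models are simple. It is \emph{filter-distributive} if all of its filter lattices are distributive. Recall that a meet-irreducible element $M$ of a distributive lattice is \emph{meet-prime}: if $G\cap H\subseteq M$, then $G\subseteq M$ or $H\subseteq M$.

A \emph{local deduction-detachment theorem} (LDDT) is given by a family $\mathcal{I}$ of finite subsets of $\mathit{Fm}(2)$ such that
\[
\Gamma\cup\{\alpha\}\vdash\beta\quad\text{iff}\quad\Gamma\vdash I(\alpha,\beta)\text{ for some }I\in\mathcal{I}.
\]
It is a \emph{DDT} if $\mathcal{I}$ has just one member. An IL is given by finite sets $\Psi_n\subseteq\mathit{Fm}(n)$, $n\geq1$, such that for $\Delta=\{\alpha_1,\dots,\alpha_n\}$ and $\neg\Delta=\Psi_n(\alpha_1,\dots,\alpha_n)$, the set $\Gamma\cup\Delta$ is inconsistent iff $\Gamma\vdash\neg\Delta$. It yields an EML if every common consequence of $\Gamma\cup\Delta$ and $\Gamma\cup\neg\Delta$ follows from $\Gamma$. It yields a WEML if the same is true of $\Gamma\cup\neg\Delta$ and $\Gamma\cup\neg\neg\Delta$.

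\begin{fact}\label{facts}\
\begin{enumerate}
\item\label{corr} \textup{(\cite{Cze01,Fon16})} Suppose $\,\vdash$ is protoalgebraic, $\langle\B,G\rangle$ is a model and $h\colon\A\to\B$ is a surjective homomorphism. Then $H\mapsto h^{-1}[H]$ is an isomorphism between the filter lattices of $\langle\B,G\rangle$ and $\langle\A,h^{-1}[G]\rangle$.
\item\label{fep} \textup{(\cite[Ch.\,2]{Cze01})} If $\,\vdash$ has an LDDT, then it is protoalgebraic, and each filter of a submatrix of a model is the restriction of a filter of that model.
\item\label{ddtil} \textup{(\cite[Cor.\,3.9]{Raf13})} A system with a DDT has an IL iff it is compact.
\item\label{lp} \textup{(\cite{LP}; see \cite[Sec.\,7]{LMR22})} A system has an EML iff it is protoalgebraic and semisimple and has an IL. In that case, it is compact and filter-distributive and has a DDT.
\end{enumerate}
\end{fact}

We abbreviate `subdirectly irreducible' as SI. Simple and SI algebras are understood to be nontrivial. A variety is \emph{hereditarily semisimple} if the nontrivial subalgebras of its SI members are all simple; every semisimple variety with the CEP is of this kind. A \emph{Koll\'{a}r variety} is one in which no nontrivial algebra has a trivial subalgebra or, equivalently, in which all total congruences are compact \cite{Kol79}. The \emph{filtral} varieties are the semisimple ones with EDPC \cite{FGQ80,FK83}, and EDPC implies congruence distributivity and the CEP (see \cite{BP82}).

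\begin{fact}\label{algfacts}
\textup{(See \cite{Fon16} and \cite[Sec.\,8]{LMR22}.)} Let a variety\/ $\K$ algebraize $\,\vdash$. Then $\,\vdash$ has a DDT iff\/ $\K$ has EDPC, it is compact iff\/ $\K$ is a Koll\'{a}r variety, and it has an EML iff\/ $\K$ is a filtral Koll\'{a}r variety. If $\,\vdash$ has an IL, then it has a WEML iff each SI algebra in\/ $\K$ has a greatest proper congruence.
\end{fact}

The equational consequence relation of any variety $\K$ is a \emph{$2$-deductive system} \cite{BP92}: formulas are replaced by pairs of terms, and elements of an algebra by pairs of elements. Its filters on $\A$ are the congruences $\theta$ with $\A/\theta\in\K$. It satisfies the conclusion of Fact~\ref{facts}(\ref{corr}), and it has a DDT iff $\K$ has EDPC. If $\K$ has finite type, then this system has finitely many rules, namely symmetry, transitivity and one replacement rule for each basic operation. Section~\ref{height} and Theorem~\ref{ddt} hold for these systems too, with the same proofs, each variable being read as a pair of variables.

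By a \emph{limit} of a sequence of structures, we mean its ultraproduct over a non-principal ultrafilter on $\omega$. In a limit, $\lim_i a_i$ is the element determined by a sequence of elements $a_i$, and $\lim_i X_i$ is the subset determined by a sequence of subsets $X_i$. Such subsets are called \emph{internal}. Every descending sequence of non-empty internal sets has a non-empty intersection. We identify each structure with its canonical copy in any of its ultrapowers.

\section{Derivations of Bounded Height}\label{height}

In this section, $\,\vdash$ is filter-distributive, and an axiomatization of $\,\vdash$ with finitely many rules is fixed.

Given a model $\mA=\langle\A,F\rangle$ and $X\subseteq A$, let $[X]_0=X\cup F$. Let $[X]_{n+1}$ consist of $[X]_n$ and the conclusions of all instances in $\A$ of the rules whose premises lie in $[X]_n$. Then
\[
[X]=\textstyle\bigcup_{n\in\omega}[X]_n\quad\text{and}\quad[[X]_m]_n=[X]_{m+n}.
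\]
We omit the braces when $X$ is a singleton. As there are only finitely many rules, $[X]_n$ is uniformly first order definable from $F$ and $X$. In particular, $[\lim_i X_i]_n=\lim_i[X_i]_n$.

We call $a,b\in A$ \emph{$n$-disjoint} in $\mA$ if $[a]_n\cap[b]_n=F$. This is a first order condition, which becomes stronger as $n$ increases.

\begin{lem}\label{quot}
For each $n\in\omega$, there exists $n'\in\omega$ with the following property. If two elements are $n'$-disjoint in a model $\langle\A,F\rangle$, and $G$ is a filter of that model, then they are $n$-disjoint in $\langle\A,G\rangle$.
\end{lem}
\begin{proof}
Otherwise, take a limit of counterexamples, one for each candidate $n'$. We obtain a model $\langle\A,F\rangle$, a filter $G$ and elements $a,b$ such that $[a]\cap[b]=F$, but $(G\vee[a])\cap(G\vee[b])\neq G$. This violates distributivity.
\end{proof}

\begin{defn}
A model is \emph{cohesive} if, for each undesignated element $a$, there exists $n\in\omega$ such that no undesignated element is $n$-disjoint from $a$.
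\end{defn}

\begin{lem}\label{cohesive}
All simple models of $\,\vdash$ are cohesive, provided that
\begin{enumerate}
\item $\vdash$ is compact, or
\item $\vdash$ is semisimple and some formula $\kappa(v_1,v_2)$ entails both $v_1$ and $v_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be an undesignated element of a simple model $\mA=\langle\A,F\rangle$.

(i) Let $\Xi$ be a finite inconsistent set. A variable absent from $\Xi$ has a derivation from $\Xi$, of height $c$, say. Fix a homomorphism $h\colon\Fm\to\A$. Varying its value at that variable, we see that $A=[h[\Xi]]_c$. By simplicity, $h[\Xi]\subseteq[a]_n$ for some $n$. Thus, $A=[a]_{n+c}$, and no undesignated element is $(n+c)$-disjoint from $a$.

(ii) Choose $c$ so that $x,y\in[\kappa(x,y)]_c$ in all models. Suppose that, for each $i\geq1$, some undesignated $b_i$ is $(ci+i)'$-disjoint from $a$, in the notation of Lemma~\ref{quot}. In a limit $\mA^*$ of copies of $\mA$, let
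\[
t=\lim\nolimits_N\kappa(b_1,\kappa(b_2,\dots,\kappa(b_N,a)\dots)).
\]
Then $b_i\in[t]_{ci}$ for all $i$. Let $M$ be a maximal filter of $\mA^*$ omitting $a$. It omits every $b_i$, because $a\in[b_i]$. In the simple model $\langle\A^*,M\rangle$, we have $t\in[a]_n$ for some $n\geq1$, and hence $b_n\in[a]_{cn+n}$. But $a$ and $b_n$ are $(cn+n)$-disjoint in that model, by Lemma~\ref{quot}, a contradiction.
\end{proof}

In the definition of cohesiveness, $n$ depends on the element and on the model. The next theorem, which is the crux of our treatment of semisimplicity, eliminates both dependences.

\begin{thm}\label{key}
Suppose $\,\vdash$ is semisimple and its simple models are cohesive. Then there exists $m\in\omega$ such that no simple model has a pair of undesignated $m$-disjoint elements.
\end{thm}
\begin{proof}
Suppose that, for each $i\in\omega$, a simple model $\mA_i$ has undesignated $i$-disjoint elements $a_i,b_i$. As $b_i\in[a_i]$, there is a \emph{greatest} number $k_i$ for which $a_i$ and $b_i$ are $k_i$-disjoint, and $k_i\geq i$. Let $\mA=\langle\A,F\rangle$ be a limit of the $\mA_i$. For every integer $g$, positive or not, $k_i+g\geq0$ for almost all $i$, so we may define
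\[
X_g=\lim\nolimits_i[a_i]_{k_i+g}\quad\text{and}\quad Y_g=\lim\nolimits_i[b_i]_{k_i+g}.
\]
These sets increase with $g$. For $n\in\omega$, we have $[X_g]_n=X_{g+n}$ and $[Y_g]_n=Y_{g+n}$. By the choice of the $k_i$,
\begin{equation}\label{first}
X_0\cap Y_0=F\quad\text{and}\quad X_1\cap Y_1\neq F.
\end{equation}

\emph{Claim.} If $w\in X_h\setminus F$ for some $h$, then for some $n$, the set $[w]_n$ contains an undesignated element of $\bigcap_{g\in\mathbb{Z}}X_g$. The same is true with $Y$ in place of $X$.

Indeed, let $M$ be a maximal filter of $\mA$ omitting $w$. The model $\langle\A,M\rangle$ is simple, and hence cohesive. So, by Lemma~\ref{quot}, there exists $n$ such that no element outside $M$ is $n$-disjoint from $w$ in $\mA$. For each $g$, we have $w\in[X_g]$, so $X_g$ has an element outside $M$. Therefore, the internal sets
\[
([w]_n\cap X_{g+n})\setminus F\qquad(g=0,-1,-2,\dots)
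\]
are non-empty. They descend, so they have a common element. This proves the Claim for $X$, and the case of $Y$ is symmetric.

Now take $w\in(X_1\cap Y_1)\setminus F$. The Claim gives an undesignated element $w_1\in[w]_{n_1}\cap\bigcap_gX_g$, for some $n_1$. Since $w_1\in Y_{1+n_1}$, a second application gives an undesignated element $w_2\in[w_1]_{n_2}\cap\bigcap_gY_g$, for some $n_2$. As $w_1\in X_{-n_2}$, we have $w_2\in X_0\cap Y_0$, contradicting (\ref{first}).
\end{proof}

\section{Excluded Middle Laws}

\begin{thm}\label{ddt}
Let $\,\vdash$ be a protoalgebraic, filter-distributive and hereditarily semisimple deductive system with finitely many rules. If its simple models are cohesive, then it has a DDT.
\end{thm}
\begin{proof}
We show first that any ultraproduct $\mA=\langle\A,F\rangle$ of simple models is simple. It is nontrivial, and for the number $m$ of Theorem~\ref{key}, it has no pair of undesignated $m$-disjoint elements. Let $a\in A\setminus F$ and $b\in A$. We must show that $b\in[a]$.

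The submatrix $\mB$ generated by $a$ and $b$ is countable. List its undesignated elements as $b_1,b_2,\dots$, allowing repetitions. Given $N\geq1$, put $y_N=b_N$ and, for $i=N-1,\dots,1$, choose an undesignated $y_i\in[b_i]_m\cap[y_{i+1}]_m$ in $\mA$. Call the last of these $w_N$. Then $w_N\in[b_i]_{mi}$ for all $i\leq N$. So, in a limit $\mA^*$ of copies of $\mA$, the undesignated element $w=\lim_Nw_N$ belongs to $[b_i]$ for every $i$. A maximal filter $M$ of $\mA^*$ that omits $w$ must therefore omit every $b_i$. Thus, $\mB$ is a nontrivial submatrix of the simple model $\langle\A^*,M\rangle$, and so it is simple. Its filter $[a]\cap B$ is then $B$, whence $b\in[a]$.

The rest of the proof follows the pattern of J\'{o}nsson's Lemma \cite{Jon67}. Let $\mathcal{X}$ be the set of maximal $\,\vdash$--filters $M$ of $\Fm(2)$ such that $v_1\notin M$ or $v_2\in M$, and let $T=\bigcap\mathcal{X}$. We claim that $T\cup\{v_1\}\vdash v_2$.

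If not, then by semisimplicity, some maximal $\,\vdash$--filter $N$ of $\Fm(2)$ contains $T\cup\{v_1\}$ and omits $v_2$. As $N$ is meet-prime, the sets $\mathcal{Y}\subseteq\mathcal{X}$ for which $\bigcap\mathcal{Y}\not\subseteq N$ form a proper ideal of the power set of $\mathcal{X}$. Choose an ultrafilter $\mathcal{U}$ on $\mathcal{X}$ disjoint from this ideal, and let
\[
G=\{\varphi\in\mathit{Fm}(2):\{M\in\mathcal{X}:\varphi\in M\}\in\mathcal{U}\}.
\]
Then $G\subseteq N$, and $\langle\Fm(2),G\rangle$ embeds into an ultraproduct of the simple models $\langle\Fm(2),M\rangle$. It is therefore simple, so $G=N$. But $v_1\in G$ implies $v_2\in G$, by the definition of $\mathcal{X}$. This contradiction proves the claim.

Choose a finite $I\subseteq T$ with $I\cup\{v_1\}\vdash v_2$. Then $\Gamma\vdash I(\alpha,\beta)$ implies $\Gamma\cup\{\alpha\}\vdash\beta$. Conversely, suppose $\Gamma\cup\{\alpha\}\vdash\beta$, and let $h\colon\Fm(2)\to\Fm$ be the homomorphism sending $v_1,v_2$ to $\alpha,\beta$. If $M$ is a maximal theory containing $\Gamma$, then $h^{-1}[M]$ is total or maximal, by hereditary semisimplicity and Fact~\ref{facts}(\ref{corr}). In the latter case it belongs to $\mathcal{X}$, so $I(\alpha,\beta)\subseteq M$ in both cases. By semisimplicity, $\Gamma\vdash I(\alpha,\beta)$.
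\end{proof}

We can now characterize the EML without presupposing an IL.

\begin{thm}\label{eml}
For a deductive system $\,\vdash$ with finitely many rules, the following are equivalent.
\begin{enumerate}
\item $\vdash$ has an EML.
\item $\vdash$ is compact, filter-distributive and semisimple, and has an LDDT.
\item $\vdash$ is compact, filter-distributive, protoalgebraic and hereditarily semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
Fact~\ref{facts}(\ref{lp}) gives (i)$\:\Rig\:$(ii), and Fact~\ref{facts}(\ref{fep}) gives (ii)$\:\Rig\:$(iii).

(iii)$\:\Rig\:$(i): By Lemma~\ref{cohesive}(i) and Theorem~\ref{ddt}, $\,\vdash$ has a DDT. It then has an IL and an EML, by parts (\ref{ddtil}) and (\ref{lp}) of Fact~\ref{facts}.
\end{proof}

In the absence of compactness, Lemma~\ref{cohesive}(ii) can be used instead.

\begin{cor}
Let $\,\vdash$ be a semisimple filter-distributive system with finitely many rules, in which some formula $\kappa(v_1,v_2)$ entails both $v_1$ and $v_2$. If $\,\vdash$ has an LDDT, then it has a DDT.
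\end{cor}

\section{Filtral Varieties}

The varieties in the next theorem need not algebraize any sentential logic.

\begin{thm}\label{filtral}
Let\/ $\K$ be a variety of finite type that has lattice reducts, or is a congruence distributive Koll\'{a}r variety. The following are equivalent.
\begin{enumerate}
\item $\K$ is filtral.
\item $\K$ is semisimple and has the CEP.
\item $\K$ is hereditarily semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
Only (iii)$\:\Rig\:$(i) needs proof. The equational consequence relation of $\K$ is filter-distributive. In the Koll\'{a}r case, it is compact. In the case of lattice reducts, the equation
\[
x_1\wedge y_1\wedge x_2\wedge y_2\approx x_1\vee y_1\vee x_2\vee y_2
\]
entails $x_1\approx y_1$ and $x_2\approx y_2$. So, $\K$ has EDPC, by Lemma~\ref{cohesive} and Theorem~\ref{ddt}.
\end{proof}

\begin{cor}\label{modular}
Let $\,\vdash$ be algebraized by a congruence modular variety\/ $\K$ of finite type. Then $\,\vdash$ has an EML iff every subalgebra of an SI member of\/ $\K$ is simple.
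\end{cor}
\begin{proof}
The forward implication follows from Fact~\ref{algfacts}. Conversely, the stated condition makes $\K$ a hereditarily semisimple Koll\'{a}r variety. By Theorem~\ref{filtral} and Fact~\ref{algfacts}, it suffices to prove that $\K$ is congruence distributive. We use the modular commutator \cite{FM87}.

No nontrivial $\A\in\K$ is abelian. Otherwise, the diagonal would be a class of a congruence of $\A^2$, and the quotient would be a nontrivial algebra with a trivial subalgebra. Now let $\alpha,\beta$ be congruences of a member of $\K$, and $\theta$ a maximal congruence containing their commutator $[\alpha,\beta]$. If $\theta$ contained neither $\alpha$ nor $\beta$, then $[1,1]=[\alpha\vee\theta,\beta\vee\theta]\subseteq\theta$, and the quotient by $\theta$ would be abelian. So $\alpha\cap\beta\subseteq\theta$. By semisimplicity, $[\alpha,\beta]=\alpha\cap\beta$. As the commutator distributes over joins, we are done.
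\end{proof}

\section{Discriminator Varieties}\label{disc section}

In an arithmetical variety, cohesiveness can be obtained without compactness or a lattice order, by patching together elements with disjoint supports. We formulate the construction so that it also serves Section~\ref{depth section}.

Until Theorem~\ref{disc}, $\K$ is an arithmetical variety with a constant symbol $e$. It has a Maltsev term $p$ and a majority term $m$. We put $x+y=p(x,e,y)$, so that $x+e=x=e+x$. An \emph{ideal} of $\A\in\K$ is the $e$-class of a congruence, and $\Theta(X)$ denotes the congruence generated by $X\times\{e\}$. Ideals are closed under $+$. By permutability, surjective homomorphisms map ideals onto ideals, and the congruence generated by $(a,b)$ consists of the pairs $(g(a),g(b))$, where $g$ is a unary polynomial.

A \emph{marked algebra} is a structure $(\A,R)$, where $\A\in\K$ and $R$ is an ideal of $\A$. Ultraproducts of marked algebras are marked algebras.

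\begin{defn}\
\begin{enumerate}
\item A marked algebra $(\B,S)$ is \emph{derived from} $(\A,R)$ if there are an ultrapower $(\A^*,R^*)$ of $(\A,R)$ and a surjective homomorphism $g\colon\A^*\to\B$ with $S\subseteq g[R^*]$.
\item Let $\theta$ be a congruence of $\A\in\K$, and let $\bar u=(u_1,\dots,u_d)\in A^d$. We say that $(\B,S)$ \emph{covers} $\bar u/\theta$ if $\B$ is SI and there are a subalgebra $\D$ of $\B$, elements $t_1,\dots,t_d\in D\cap S$, and a \emph{non-injective} homomorphism $h\colon\D\to\A/\theta$ with $h(t_i)=u_i/\theta$ for all $i$.
\end{enumerate}
\end{defn}

An ultraproduct of ultrapowers of a structure is isomorphic to an ultrapower of it. Hence, the relation in (i) is transitive, and the marked algebras derived from a given one form a class closed under ultraproducts.

\begin{lem}\label{patch}
Let $(\B,J)$ be a marked algebra, and $w\in J\setminus\{e\}$, where $(w,e)$ belongs to every non-identity congruence of $\B$. Let $(\B^*,J^*)$ be an ultrapower of $(\B,J)$, let $\bar u\in(J^*)^d$, and let $\theta$ be a congruence of $\B^*$ with $u_1\not\equiv_\theta e$. Suppose that, in $\B^*$,
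\[
\Theta(w)\cap\Theta(\bar u)\text{ is the identity relation, and }\Theta(J)\subseteq\theta.
\]
Then some marked algebra derived from $(\B,J)$ covers $\bar u/\theta$.
\end{lem}
\begin{proof}
Let $(\varphi_i,\psi_i)$, $i=1,2,\dots$, list the pairs of $(d+1)$-ary terms for which $\varphi_i(e,\bar u)\not\equiv_\theta\psi_i(e,\bar u)$. We construct tuples $\bar t_s\in J^d$ and unary polynomials $f_i$ of $\B$, each of the form $m(w,g(x),e)$, such that
\begin{equation}\label{keep}
f_i(\varphi_i(w,\bar t_s))=w\quad\text{and}\quad f_i(\psi_i(w,\bar t_s))=e\qquad(1\leq i\leq s).
\end{equation}

Start with $\bar t_0=(e,\dots,e)$. Given $\bar t_s$ and $f_1,\dots,f_s$, form the coordinatewise sum $\bar r=\bar t_s+\bar u\in(J^*)^d$. Consider the equations (\ref{keep}), with $\bar r$ in place of $\bar t_s$. They hold modulo $\Theta(\bar u)$, which identifies $\bar r$ with $\bar t_s$. They also hold modulo $\Theta(w)$, which identifies $w$ and all values of the $f_i$ with $e$. Therefore, they hold in $\B^*$. Moreover, $w\equiv_\theta e$ and $\bar r\equiv_\theta\bar u$, so
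\[
\varphi_{s+1}(w,\bar r)\neq\psi_{s+1}(w,\bar r).
\]
As $(\B,J)$ is an elementary substructure of $(\B^*,J^*)$, some $\bar t_{s+1}\in J^d$ satisfies these finitely many conditions on $\bar r$. By the hypothesis on $w$, a unary polynomial $g$ of $\B$ sends $\varphi_{s+1}(w,\bar t_{s+1})$ to $w$ and $\psi_{s+1}(w,\bar t_{s+1})$ to $e$. Put $f_{s+1}(x)=m(w,g(x),e)$. This completes the construction.

Let $(\B',J')$ be a limit of copies of $(\B,J)$, and let $\bar t=\lim_s\bar t_s$. Choose $\eta$ maximal among the congruences of $\B'$ that omit $(w,e)$, so $\B'/\eta$ is SI. By (\ref{keep}), $\varphi_i(w,\bar t)\not\equiv_\eta\psi_i(w,\bar t)$ for all $i$. Hence, the rule
\[
\varphi(w,\bar t)/\eta\;\mapsto\;\varphi(e,\bar u)/\theta\qquad(\varphi\text{ a term})
\]
defines a homomorphism on the subalgebra generated by $w/\eta$ and $\bar t/\eta$. It identifies the distinct elements $w/\eta$ and $e/\eta$, so $(\B'/\eta,J'/\eta)$ covers $\bar u/\theta$.
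\end{proof}

No constant is assumed in the following result.

\begin{thm}\label{disc}
For a variety\/ $\K$ of finite type, the following are equivalent.
\begin{enumerate}
\item $\K$ is a discriminator variety.
\item $\K$ is semisimple and arithmetical and has the CEP.
\item $\K$ is arithmetical and hereditarily semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\:\Rig\:$(ii)$\:\Rig\:$(iii) are standard.

(iii)$\:\Rig\:$(i): A semisimple, congruence permutable variety with EDPC is a discriminator variety \cite{BKP84,FK83}. So, by Theorem~\ref{ddt}, we need only show that the simple models of the equational consequence relation of $\K$ are cohesive.

Suppose one of them is not. Take a limit of the witnesses to this failure, and factor out the designated congruence. We obtain a simple algebra $\B\in\K$, distinct elements $w,e\in B$, and a non-identity congruence $\alpha$ of an ultrapower $\B^*$, whose intersection with the congruence generated by $(w,e)$ is the identity.

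Add a constant symbol for $e$. The variety of all expansions of members of $\K$ by a constant still satisfies (iii). Choose a maximal congruence $\theta$ of $\B^*$ with $\alpha\not\subseteq\theta$. As $\alpha\circ\theta$ is total, there exists $u\in B^*$ with $u\equiv_\alpha e$ and $u\not\equiv_\theta e$. Then $\Theta(w)\cap\Theta(u)$ is the identity. Because $\theta$ is meet-prime, it contains $\Theta(w)$, which equals $\Theta(B)$, as $\B$ is simple.

Apply Lemma~\ref{patch}, with $J=B$ and $d=1$. It yields a subalgebra $\D$ of an SI algebra, and a homomorphism on $\D$ that is neither injective nor constant. So, $\D$ is neither trivial nor simple, contradicting (iii).
\end{proof}

\section{Varieties of Finite Depth}\label{depth section}

In this section, $\K$ is an arithmetical variety with a constant $e$, and it is \emph{$e$-regular}, i.e., congruences are determined by their $e$-classes. We may then identify congruences with ideals. The ideal generated by $X$ is denoted by $\ig{X}$. The next notion resembles the normal filter terms of \cite{Tay17}.

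\begin{defn}
A unary term $\delta$ is a \emph{generating term} for $\K$ if some finite set of equations in two variables defines, on each $\A\in\K$, a preorder $\pr$ such that, for all $a,b\in A$,
\begin{enumerate}
\item $\delta a\pr a$, and if $a\pr b$ then $\delta a\pr\delta b$;
\item $\ig{a}=\bigcup_{n\in\omega}\ig{a}_n$, where $\ig{a}_n=\{x\in A:\delta^na\pr x\}$.
\end{enumerate}
\end{defn}

We assume for the rest of the section that $\K$ has a generating term $\delta$. The sets $\ig{a}_n$ increase with $n$, and if $b\in\ig{a}_n$, then $\ig{b}_k\subseteq\ig{a}_{n+k}$. We write
\[
a\perp_nb\quad\text{for}\quad\ig{a}_n\cap\ig{b}_n\subseteq\{e\}.
\]

The truth of $b\in\ig{a}$ does not depend on the subalgebra in which it is evaluated. Consequently, $\K$ has the CEP (cf.\ \cite{Day71}). Indeed, suppose an ideal $I$ of $\A$ restricts to an ideal $P$ of a subalgebra $\D$, and $a\in D$. Then $\D/P$ embeds into $\A/I$, so the ideal of $\A$ generated by $I\cup\{a\}$ restricts to the ideal of $\D$ generated by $P\cup\{a\}$. Induction handles finitely generated ideals, and directed unions handle the rest.

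We call $a$ \emph{$n$-stable} if $\delta^na\pr\delta^{n+1}a$ or, equivalently, $\ig{a}=\ig{a}_n$. This is an equational condition, which becomes weaker as $n$ increases.

\begin{lem}\label{const}
There exists $c\in\omega$ such that, whenever $I$ is an ideal of $\A\in\K$, with $I\subseteq\ig{a}_n$, and $a/I$ is $n$-stable, then $a$ is $(n+c)$-stable.
\end{lem}
\begin{proof}
If $I\subseteq\ig{x}_0$ and $x/I\pr y/I$, then $y\in I\vee\ig{x}=\ig{x}$. There is a fixed $c$ for which these hypotheses imply $y\in\ig{x}_c$, as otherwise a limit of counterexamples would satisfy them with $y\notin\ig{x}$. Now take $x=\delta^na$ and $y=\delta^{n+c+1}a$.
\end{proof}

A \emph{chain of length} $d\geq1$ in a marked algebra $(\A,R)$ will mean a sequence $Q_1\subsetneq\dots\subsetneq Q_d$ of completely meet-irreducible ideals of $\A$, with $R\not\subseteq Q_d$. Let $Q_i^+$ be the least ideal properly containing $Q_i$. As $Q_i$ is meet-prime, we can choose $u_i\in(R\cap Q_i^+)\setminus Q_i$. We call $\bar u=(u_1,\dots,u_d)$ a \emph{witness} for the chain.

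\begin{lem}\label{lift}
Let $\bar u$ be a witness for a chain $Q_1\subsetneq\dots\subsetneq Q_d$ in $(\A,R)$. If $(\B,S)$ covers $\bar u/Q_1$, then $(\B,S)$ has a chain of length $d+1$.
\end{lem}
\begin{proof}
Let $\D$, $\bar t$ and $h$ be as in the definition of covering, and put $P_i=h^{-1}[Q_i/Q_1]$. Then $P_1\neq\{e\}$ and $t_i\notin P_i$, while $t_i\in P_{i+1}$ for $i<d$. The algebra $\D/P_i$ embeds into $\A/Q_i$, where $u_i/Q_i$ lies in every ideal other than $\{e\}$. So, by the CEP, $P_i$ is maximal among the ideals of $\D$ omitting $t_i$.

Let $N_0=\{e\}$, which is completely meet-irreducible in $\B$. Given an ideal $N_{i-1}$ of $\B$ with $N_{i-1}\cap D\subseteq P_i$, the CEP in $\B/N_{i-1}$ provides an ideal above $N_{i-1}$ that restricts to $P_i$. Enlarge it to an ideal $N_i$ that is maximal among those omitting $t_i$. Then $N_i$ is completely meet-irreducible, and $N_i\cap D=P_i$. Thus, $N_0\subsetneq\dots\subsetneq N_d$, and $t_d\in S\setminus N_d$.
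\end{proof}

Lemma~\ref{patch} produces a cover from disjointness. The next lemma produces one from a uniform failure of disjointness.

\begin{lem}\label{essential}
Let $\bar u$ be a witness for a chain $Q_1\subsetneq\dots\subsetneq Q_d$ in $(\A,R)$. Suppose $a\in Q_1$ and $n\in\omega$, and that no $x\in R\setminus\{e\}$ satisfies $x\perp_na$. Then some marked algebra derived from $(\A,R)$ covers $\bar u/Q_1$.
\end{lem}
\begin{proof}
Let $\C$ be the subalgebra generated by $a$ and $\bar u$, and list $C\setminus Q_1$ as $b_1,b_2,\dots$, allowing repetitions. As $u_1\in\ig{b_i}\vee Q_1$, permutability gives $z_i\in\ig{b_i}$ congruent to $u_1$ modulo $Q_1$. Write $x\sqcap y$ for $m(x,y,e)$, so $x\sqcap x=x$ and $x\sqcap y\in\ig{x}\cap\ig{y}$. The element
\[
y_N=z_1\sqcap(z_2\sqcap(\dots\sqcap(z_N\sqcap u_1)\dots))
\]
lies in $\ig{u_1}\subseteq R$. It is congruent to $u_1$ modulo $Q_1$, so it differs from $e$.

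In a limit $(\A',R')$ of copies of $(\A,R)$, let $y=\lim_Ny_N\in R'\setminus\{e\}$. For each $i$, we have $y=z_1\sqcap(\dots\sqcap(z_i\sqcap z)\dots)$ for some $z\in A'$, whence $y\in\ig{b_i}$. The hypothesis on $a$ persists in $(\A',R')$, so there exists $w\in\ig{a}\cap\ig{y}$ with $w\neq e$.

Let $M$ be maximal among the ideals of $\A'$ omitting $w$. Then $\A'/M$ is SI, and $M$ omits $a$ and every $b_i$. Thus, $M\cap C\subseteq Q_1$, and by $e$-regularity, $x/M\mapsto x/Q_1$ ($x\in C$) defines a homomorphism. It identifies the distinct elements $a/M$ and $e/M$, so $(\A'/M,R'/M)$ covers $\bar u/Q_1$.
\end{proof}

\begin{thm}\label{depth}
Let\/ $\K$ be an $e$-regular arithmetical variety with a generating term $\delta$. If\/ $\K$ has finite depth, then it satisfies $\delta^nx\pr\delta^{n+1}x$ for some $n\in\omega$, and it has EDPC.
\end{thm}
\begin{proof}
Call $(\A,R)$ \emph{stable} if, for some $n$, all elements of $R$ are $n$-stable. Its \emph{rank} is the greatest length of a chain in a marked algebra derived from it (or $0$, if there is no such chain). Ranks are finite, as $\K$ has finite depth.

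Suppose the first assertion fails. Then the one-generated free algebra of $\K$, marked by its total ideal, is unstable. Choose an unstable $(\A_0,R_0)$ of least rank $d$, and let $\mC$ be the class of marked algebras derived from it. Note that $d\geq1$, because $e$ is $0$-stable. No member of $\mC$ has a chain of length $d+1$. Also, chains pull back along surjective homomorphisms, so by the minimality of $d$,
\begin{equation}\label{star}
\begin{array}{l}
\text{every unstable member of $\mC$ has an ultrapower}\\
\text{with a chain of length $d$.}
\end{array}
\end{equation}

When $(\B,R)\in\mC$ and $\B$ is SI, we call $a\in R\setminus\{e\}$ \emph{$N$-slow} if $\ig{a}_N$ does not contain the monolith of $\B$, i.e., its least ideal other than $\{e\}$. An $N$-slow element is not $N$-stable, and it is $N'$-slow for all $N'\leq N$.

\smallskip
\emph{Step 1. For each $N$, there is an $N$-slow element.}

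Suppose there is none, for a certain $N$. Let $c$ be as in Lemma~\ref{const}. We show by induction on $r$ that, if $(\B,R)\in\mC$ has no chain longer than $r$ and $\B$ is SI, then each $a\in R$ is $r(N+c)$-stable.

If $r=0$, then $R=\{e\}$. Assume the statement for $r$, and suppose $(\B,R)$ has no chain longer than $r+1$. Let $I$ be the monolith of $\B$, and $a\in R\setminus\{e\}$. For each completely meet-irreducible ideal $Q\neq\{e\}$, the member $(\B/Q,R/Q)$ of $\mC$ has no chain longer than $r$. These ideals $Q$ intersect to $I$, so $a/I$ is $r(N+c)$-stable. Since $I\subseteq\ig{a}_N$, Lemma~\ref{const} applies with $n=r(N+c)+N$, and $a$ is $(r+1)(N+c)$-stable.

Taking $r=d$ and decomposing $\A_0$ subdirectly, we find that $(\A_0,R_0)$ is stable, a contradiction.

\smallskip
\emph{Step 2. For each $n$, there exists $f(n)\in\omega$ such that, whenever $a$ is $f(n)$-slow, some $b\in\ig{a}_{f(n)}\setminus\{e\}$ satisfies $b\perp_na$.}

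Suppose this fails for $n$. For each $N$, choose a $2N$-slow element $a_N$ of some $(\B_N,R_N)\in\mC$, such that no $b\in\ig{a_N}_{2N}\setminus\{e\}$ satisfies $b\perp_na_N$. In a limit $\B$ of the $\B_N$, put
\[
a=\lim\nolimits_Na_N,\qquad a'=\lim\nolimits_N\delta^Na_N,\qquad U=\ig{a'}.
\]
Then $(\B,U)\in\mC$ and $U\subseteq\lim_N\ig{a_N}_{2N}$, so no $x\in U\setminus\{e\}$ satisfies $x\perp_na$.

As $a_N$ is not $2N$-stable, $a'$ is not $k$-stable for any $k$. Because $\ig{a}\subseteq\ig{a'}_0$, Lemma~\ref{const} shows that the same is true of $a'/\ig{a}$. So, $(\B/\ig{a},U/\ig{a})$ is an unstable member of $\mC$. Applying (\ref{star}) and pulling back, we obtain an ultrapower $(\B^*,U^*)$ with a chain $Q_1\subsetneq\dots\subsetneq Q_d$, where $a\in Q_1$. It is still true that no $x\in U^*\setminus\{e\}$ satisfies $x\perp_na$. By Lemmas~\ref{essential} and \ref{lift}, some member of $\mC$ has a chain of length $d+1$, a contradiction.

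\smallskip
\emph{Step 3. Some $(\A,R)\in\mC$ has elements $x_0,x_1,\ldots\in R$ such that}
\begin{equation}\label{sequence}
x_0\neq e,\qquad x_0\in\ig{x_j},\qquad x_i\perp_jx_j\qquad(i<j).
\end{equation}

Define $s_0=0$ and $s_j=s_{j-1}+f(s_{j-1}+j)$. Fix $N$, and choose an $s_N$-slow element $x_N$, by Step~1. Given an $s_j$-slow element $x_j$, with $j\geq1$, Step~2 provides
\[
x_{j-1}\in\ig{x_j}_{s_j-s_{j-1}}\setminus\{e\}\quad\text{with}\quad x_{j-1}\perp_{s_{j-1}+j}x_j.
\]
As $\ig{x_{j-1}}_{s_{j-1}}\subseteq\ig{x_j}_{s_j}$, the element $x_{j-1}$ is $s_{j-1}$-slow, so we can continue down to $x_0$. Then $x_i\in\ig{x_j}_{s_j}$ for $i\leq j\leq N$. For $i<j$, it follows that $\ig{x_i}_j\subseteq\ig{x_{j-1}}_{s_{j-1}+j}$, whence $x_i\perp_jx_j$. The numbers $s_j$ do not depend on $N$, so a limit over $N$ gives (\ref{sequence}).

\smallskip
\emph{Step 4. The final contradiction.}

Let $M$ be maximal among the ideals of $\A$ omitting $x_0$. Put $\B=\A/M$ and $w=x_0/M$, so $w$ generates the monolith of $\B$. Let $J$ be the ideal of $\B$ generated by all the $x_j/M$. Then $(\B,J)\in\mC$.

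In a limit of copies of $\A$, (\ref{sequence}) gives $\ig{\lim_jx_j}\cap\ig{x_i}=\{e\}$ for each $i$. By distributivity, these equalities persist in homomorphic images. So, in the corresponding limit $(\B^*,J^*)$, the element $x=\lim_j(x_j/M)$ of $J^*$ satisfies $\ig{x}\cap\ig{x_i/M}=\{e\}$ for each $i$. Using distributivity again, we get
\begin{equation}\label{far}
y\perp_nz\quad\text{for all }y\in\ig{x},\ z\in J\text{ and }n\in\omega.
\end{equation}
If $x$ were $n$-stable, then almost all $x_j/M$ would be $n$-stable, and would have $w\in\ig{x_j/M}_n$. That would put $w$ in $\ig{x}$, contrary to (\ref{far}). Thus, $(\B^*,\ig{x})$ is an unstable member of $\mC$.

By (\ref{star}), some ultrapower $(\B^{**},\ig{x}^*)$ has a chain $Q_1\subsetneq\dots\subsetneq Q_d$, with a witness $\bar u$. Here, $(\B^{**},J^{**})$ is an ultrapower of $(\B,J)$, and $\ig{x}^*\subseteq J^{**}$. For each fixed $z\in J$ and $n$, (\ref{far}) transfers to all $y\in\ig{x}^*$. Hence, $\ig{\bar u}\cap\ig{z}=\{e\}$ for every $z\in J$, and in particular for $z=w$. As $Q_1$ is meet-prime and omits $u_1$, it follows that $J\subseteq Q_1$. Now Lemmas~\ref{patch} and \ref{lift} yield a member of $\mC$ with a chain of length $d+1$. This contradiction proves that $\K$ satisfies $\delta^nx\pr\delta^{n+1}x$ for some $n$.

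\smallskip
It remains to deduce EDPC. By $e$-regularity, there is a finite set $\Delta$ of binary terms such that, throughout $\K$, we have $a=b$ iff $\Delta(a,b)\subseteq\{e\}$. So, there is a finite set $E$ of binary terms such that $\delta^na\pr b$ iff $E(a,b)\subseteq\{e\}$. For every ideal $I$, we then have $b\in I\vee\ig{a}$ iff $E(a,b)\subseteq I$. By iteration, membership of an ideal with a fixed finite number of generators is equationally definable. Finally, $(a',b')$ belongs to the congruence generated by $(a,b)$ iff $\Delta(a',b')\subseteq\ig{\Delta(a,b)}$.
\end{proof}

With Facts~\ref{facts}(\ref{ddtil}) and \ref{algfacts}, this removes the IL from the hypotheses of the main theorem of \cite{LMR22}, in the present setting.

\begin{cor}\label{weml}
Let $\,\vdash$ be algebraized by an $e$-regular arithmetical Koll\'{a}r variety\/ $\K$ of finite depth, with a generating term. Then $\,\vdash$ has a DDT and an IL. It has a WEML iff each SI algebra in\/ $\K$ has a greatest proper congruence.
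\end{cor}

\section{Modal and Substructural Logics}\label{applications}

Let $\mathbf{L}$ be a normal modal logic with finitely many necessity operators $\Box_1,\dots,\Box_k$. Its global consequence relation $\,\vdash_\mathbf{L}$ is algebraized by a $1$-regular arithmetical Koll\'{a}r variety $\K_\mathbf{L}$. The $1$-classes of congruences are the lattice filters closed under the operators, so
\[
\boxplus x=x\wedge\Box_1x\wedge\dots\wedge\Box_kx
\]
is a generating term, with the lattice order as $\pr$. Recall that $\mathbf{L}$ is \emph{weakly transitive} if it contains $\boxplus^nv\to\boxplus^{n+1}v$ for some $n$.

\begin{thm}\label{modal}
If\/ $\K_\mathbf{L}$ has finite depth, then\/ $\mathbf{L}$ is weakly transitive. In that case, $\,\vdash_\mathbf{L}$ has a WEML iff each SI algebra in\/ $\K_\mathbf{L}$ has a greatest proper congruence.
\end{thm}
\begin{proof}
Apply Theorem~\ref{depth} and Corollary~\ref{weml}.
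\end{proof}

Thus, if $\,\vdash_\mathbf{L}$ lacks a DDT, then $\K_\mathbf{L}$ contains arbitrarily long finite sequences of SI algebras, each a proper homomorphic image of its predecessor. The theorem of \cite{KK06} provides such a sequence of length two.

Commutative residuated lattices \cite{GJKO07}, with or without extra constants, form an $e$-regular arithmetical variety, where $e$ is the monoid identity. Put $|x|=x\wedge(x\to e)\wedge e$. Then $b\in\ig{a}$ iff $|a|^n\leqslant|b|$ for some $n$. So, $|x|^2$ is a generating term, where $a\pr b$ means $|a|\leqslant|b|$. Since $|x|=x$ for $x\leqslant e$, Theorem~\ref{depth} reads as follows.

\begin{cor}
Every variety of commutative residuated lattices of finite depth satisfies $(x\wedge e)^n\approx(x\wedge e)^{n+1}$ for some $n$, and has EDPC.
\end{cor}

\section{Counterexamples}

We conclude by examining the hypotheses. Observe that the simple members of a variety are closed under ultraproducts if it has EDPC. The same is true if it algebraizes a system with an IL, because a nontrivial model $\langle\A,F\rangle$ is then simple iff $\Psi_1(a)\subseteq F$ for all $a\notin F$ \cite[Thm.\,3.6]{Raf13}. We use two facts about a congruence distributive variety. Its finitely subdirectly irreducible (FSI) members are homomorphic images of subalgebras of ultraproducts of its generators \cite{Jon67}. It has the CEP provided that its FSI members do \cite{FM24}.

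The first two examples are of familiar kinds.

\begin{exmp}
\emph{Finiteness of the signature, or of the set of rules, is needed.} Let $\A_k$ be the four-element Boolean algebra with operators $\Diamond_n$ ($n\in\omega$), where $\Diamond_n$ is the identity for $n<k$, and sends all non-zero elements to $1$ for $n\geq k$. Each $\A_k$ is simple, but their limit is the square of their common two-element subalgebra $\mathbf{2}$. They generate an arithmetical Koll\'{a}r variety with the CEP, whose SI members are $\mathbf{2}$ and the $\A_k$. This variety is semisimple but lacks EDPC, and its logic has no EML.
\end{exmp}

\begin{exmp}
The modular ortholattice $\mathbf{MO}_2$ generates a semisimple arithmetical Koll\'{a}r variety. As $\mathbf{MO}_2$ is simple and has a four-element Boolean subalgebra, the CEP cannot be omitted from Theorems~\ref{filtral} and \ref{disc}. Nor can distributivity: bounded semilattices, and groups of exponent $2$, form semisimple varieties with the CEP and without EDPC. Finite depth cannot be omitted from Corollary~\ref{weml}. Indeed, each SI MV-algebra has a greatest proper congruence, but a limit of finite MV-chains of increasing size is not simple, so there is no IL.
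\end{exmp}

\begin{exmp}
\emph{Cohesiveness is not automatic.} Let $\A$ have universe $\mathbb{Z}\cup\{\top\}$, where $x\to y$ is $\top$ if $x=y$, and is $y$ otherwise. Add the successor and predecessor functions, both fixing $\top$. The $\to$ reduct is an implication algebra, so $\A$ generates a congruence distributive, $3$-permutable variety \cite{Mit71}.

Every homomorphic image of a subalgebra of an ultrapower of $\A$ has the same description, with a disjoint union of copies of $\mathbb{Z}$ in place of $\mathbb{Z}$. Each of its congruences just collapses some of these copies to $\top$. So, up to isomorphism, $\A$ is the only nontrivial FSI algebra in the variety, which is therefore semisimple with the CEP. But a limit of copies of $\A$ is not simple, so EDPC fails. Thus, congruence distributivity alone does not suffice in Theorem~\ref{filtral}, and permutability cannot be weakened to $3$-permutability in Theorem~\ref{disc}.
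\end{exmp}

\begin{exmp}\label{minmax}
\emph{Without a generating term, Theorem~\ref{depth} fails at depth two, even with the CEP.} For $n\geq1$, let $\A_n$ be the Boolean algebra of all subsets of $\{1,\dots,n\}$, with two extra operations $\lambda$ and $\rho$. These fix $\emptyset$, and send any other set $x$ to $\{\min x\}$ and $\{\max x\}$, respectively. The $\A_n$ generate a $0$-regular arithmetical Koll\'{a}r variety $\K$ of finite type.

A subalgebra $\C$ of an ultraproduct of the $\A_n$ may be viewed as a field of subsets of a linearly ordered set, on which $\lambda$ and $\rho$ have the same description. Repeated use of $\lambda$ shows that each finite member of $C$ is a union of singletons from $C$. A non-identity congruence of $\C$ identifies $\emptyset$ with some non-empty $x$, and hence with the singleton $\lambda x=\{i\}$. If $\{j\}\in C$ and $i<j$, then
\[
\{j\}=\lambda\{j\}\equiv\lambda\{i,j\}=\{i\}\equiv\emptyset,
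\]
and $\rho$ deals with the case $j<i$. It follows that the non-identity congruences of $\C$ correspond exactly to the Boolean ideals containing all finite members of $C$. In their quotients, $\lambda$ and $\rho$ are constantly $0$. So, each nontrivial FSI member of $\K$ is one of the algebras $\C$, or has two elements, and $\K$ has depth at most two.

If $\D$ is a subalgebra of $\C$, and $P$ is the ideal of a non-identity congruence of $\D$, then $P$ is the restriction of the ideal
\[
\{x\in C:x\setminus y\text{ is finite for some }y\in P\}
\]
of $\C$. Hence, $\K$ has the CEP. Each $\A_n$ is simple, but in their limit, the finite sets form a proper non-zero ideal. Therefore, $\K$ lacks EDPC, and the logic that it algebraizes has no inconsistency lemma.
\end{exmp}

\end{document}
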